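\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{fact}[defin]{Fact}
\newtheorem{question}[defin]{Question}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem{remark}[defin]{Remark}

\newcommand{\ind}{\downarrow}
\newcommand{\nind}{\not\downarrow}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bb}{\bar{b}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eq}{\mathrm{eq}}

\title{Permutations of indiscernibles in saturated models}
\author{Claude}
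\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $I$ is an indiscernible set in a saturated model $M$ of a superstable theory, then every permutation of $I$ extends to an automorphism of $M$. This answers a question of Baldwin. Nothing is assumed about the pair $(M, I)$, the cardinality of $M$, or the size of the language.

The conclusion holds more generally for a stable theory $T$, provided that $|M| \ge \kappa(T)$ and the average type of $I$ has finite weight, or that $|M| > |T|$ and $T$ is one-based. In the finite weight case we deduce that $M$ is determined over $I$ by finitely many cardinals.

We also observe, using a theory of Herwig, that stability alone is not enough.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

In a stable theory, every permutation of an infinite indiscernible sequence $I$ is an elementary map. If $I$ lies in a saturated model $M$ and $|I| < |M|$, the permutation therefore extends to an automorphism of $M$. When $|I| = |M|$, the homogeneity of $M$ gives no information. In an algebraically closed field one can complete $I$ to a transcendence basis. In general, $M$ has many dimensions depending on parameters from $I$, and an automorphism has to match all of them.

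In their work on embedded finite models, Baldwin and Benedikt \cite{bb} showed that every permutation of $I$ extends if $M$ is stable and two conditions on the \emph{pair} $(M, I)$ hold. The pair must be saturated, and it must be elementarily equivalent to a pair $(M_1, I_1)$ in which $M_1$ is $|I_1|^+$-saturated. The second condition excludes, for example, a basis of a vector space. Expansions of stable structures by a predicate were studied further by Casanovas and Ziegler \cite{cz}. Baizhanov, Baldwin, and Shelah \cite{bbs} treated arbitrary subsets of superstable structures, comparing types over the subset with types in the pair.

At the 2012 Banff workshop on neostability, Baldwin asked whether superstability makes all conditions on the pair unnecessary:

\begin{question}[Problem 4 in \cite{neo}]\label{baldwin-q}
Let $M$ be a saturated model of a superstable theory and let $I \subseteq M$ be indiscernible. Does every permutation of $I$ extend to an automorphism of $M$?
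\end{question}

We know of no earlier solution. We show that the answer is yes (Corollary \ref{ss-cor}).

\subsection{Outline of the main results}

Recall that $\kappa(T)$ bounds the length of forking chains, and that $\kappa(T) = \aleph_0$ when $T$ is superstable. Our main result is:

\textbf{Theorem \ref{main-thm}.} Let $T$ be stable, let $M$ be a saturated model of $T$, and let $I \subseteq M$ be an infinite indiscernible set. Assume one of the following:
\begin{enumerate}
\item $|M| \ge \kappa(T)$ and the average type of $I$ has finite weight.
\item $|M| > |T|$ and $T$ is one-based.
\end{enumerate}
Then every permutation of $I$ extends to an automorphism of $M$.

In a superstable theory the first condition always holds. It also holds in every uncountable saturated model of a countable strongly stable theory. The second condition covers all theories of modules.

The proof enlarges $I$, minus a small part, to a maximal independent set $X$ of realizations of a family of stationary types. The family must have a property that we call \emph{descent} (Section \ref{descent-sec}). We then show that $M$ is determined over $X$ (Theorem \ref{uniq-thm}). The usual tool for such statements is the theory of prime models among $a$-saturated models. It is not available in all the cases we need, since a countable saturated model of a superstable theory need not realize all strong types over the empty set. We work instead with subsets of $M$ whose type over $X$ is isolated by a \emph{complete type over a small set}, and we enlarge them by fewer than $\cf |M|$ elements at a time. This handles countable, regular, and singular cardinalities together.

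Section \ref{stable-sec} turns to arbitrary stable theories. There the conclusion holds if $|M| \ge \kappa(T)$ and $I$ can be enlarged by $|M|$ new elements inside $M$ (Theorem \ref{room-thm}), but it fails in general (Theorem \ref{counter-thm}). Section \ref{app-sec} gives two applications: a bound on the number of saturated models over $I$, and the indiscernibility of $I$ in the pair $(M, I)$.

\subsection{Future work}

The model in our counterexample is countable. We have not settled the following:

\begin{question}
Let $T$ be stable and let $M$ be a saturated model with $|M| > |T|$. Does every permutation of an indiscernible subset of $M$ extend to an automorphism of $M$?
\end{question}

By Theorem \ref{main-thm}, a counterexample would need an average type of infinite weight in a theory that is not one-based.

\subsection{Notes}

We assume familiarity with forking in stable theories, as in \cite[Chapter III]{shelah} or \cite[Chapter 1]{pillay}. The notion of isolation that we use, and the method of obtaining isolated types by forking as much as possible, are Shelah's \cite[Chapter IV]{shelah}. Lemma \ref{key-lem} plays the role of the ``three model lemma'' of superstability theory. Sections \ref{descent-sec} and \ref{uniq-sec} open with standing hypotheses, which are restated in the theorems.

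\section{Preliminaries}

\subsection{Basic notation}

Throughout, $T$ is a complete stable theory, possibly many-sorted, with infinite models. We work in a monster model $\sea$. We add a sort for each finite product of sorts, so that finite tuples are elements. This affects neither saturation nor automorphism groups, and it lets our results apply to indiscernible sets of finite tuples.

We write $AB$ for $A \cup B$. When we speak of the type of a set, an enumeration is fixed, and $A \equiv_C B$ means $\tp(A/C) = \tp(B/C)$. We write $A \ind_C B$ for forking independence and use its basic properties freely. A model $M$ is \emph{saturated} if it is $|M|$-saturated.

A global type $r$ is \emph{based on $A$} if it does not fork over $A$ and $r \rest A$ is stationary. It is then based on every superset of $A$, and it is fixed by every automorphism of $\sea$ that fixes $A$ pointwise.

\subsection{Local character}

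A \emph{forking chain of length $\theta$} for an element $c$ is an increasing sequence $\seq{A_i : i < \theta}$ with $c \nind_{A_i} A_{i+1}$ for all $i$. The cardinal $\kappa(T)$ is the least infinite $\kappa$ such that no element has a forking chain of length $\kappa$.

\begin{fact}[III.3 in \cite{shelah}]\label{lc-fact}
We have $\kappa(T) \le |T|^+$, and $T$ is superstable if and only if $\kappa(T) = \aleph_0$. If $\kappa \ge \kappa(T)$ is regular, then:
\begin{enumerate}
\item For all $c$, $A$, and $B$, there is $B_0 \subseteq B$ with $|B_0| < \kappa$ and $c \ind_{AB_0} B$.
\item Every global type is based on a set of size less than $\kappa$.
\end{enumerate}
\end{fact}

The next lemma follows from Shelah's description of the cardinals in which saturated models exist \cite[VIII.4.7]{shelah}. The direct proof below is a forking version of an argument that Vasey gave for splitting \cite[4.12]{vasey}.

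\begin{lem}\label{cf-lem}
If $M$ is saturated and $|M| \ge \kappa(T)$, then $\cf |M| \ge \kappa(T)$.
\end{lem}
\begin{proof}
Let $\lambda := |M|$ and $\theta := \cf \lambda$. Suppose that $\theta < \kappa(T)$, so $\theta < \lambda$. By finite character, a forking chain of length $\theta$ gives $c$ and $\seq{b_i : i < \theta}$ with $c \nind_{b_{<i}} b_i$ for all $i$. Write $M$ as an increasing union of sets $M_i$, $i < \theta$, each of size less than $\lambda$. By saturation, choose inductively $b_i' \in M$ such that $b'_{\le i} \equiv b_{\le i}$ and $b_i' \ind_{b'_{<i}} M_i$. Since $\theta < \lambda$, there is $c' \in M$ with $c' b'_{<\theta} \equiv c b_{<\theta}$. Then $c' \in M_i$ for some $i$, so $c' \ind_{b'_{<i}} b_i'$. This is a contradiction.
\end{proof}

\begin{lem}[Maximal forking]\label{max-lem}
Let $\kappa \ge \kappa(T)$ be regular, let $D$ and $X$ be sets, and let $q_0 \in S(D)$. There are $Y \subseteq X \setminus D$ with $|Y| < \kappa$ and $q \in S(DY)$ extending $q_0$ such that $d \ind_{DY} X$ for \emph{every} realization $d$ of $q$.
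\end{lem}
\begin{proof}
Start with $Y_0 := \emptyset$. Suppose that $q_i \in S(DY_i)$ is not as required. Then some realization of $q_i$ forks over $DY_i$ with a finite subset of $X \setminus D$. Add this subset to get $Y_{i+1}$, and let $q_{i+1}$ be the type of that realization over $DY_{i+1}$. Take unions at limits. If this went on for $\kappa$ steps, a realization of the union of the types would have a forking chain of length $\kappa$.
\end{proof}

\subsection{Morley sets and averages}

\begin{defin}
A set $X$ is a \emph{Morley set over $A$} if for each $x \in X$ there is a non-algebraic global type $r_x$, based on $A$, such that $x$ realizes $r_x \rest A(X \setminus \{x\})$. If every $r_x$ belongs to a family $\PP$, we call $X$ a \emph{$\PP$-Morley set}.
\end{defin}

The type $r_x$ is determined by $\tp(x/A)$. The following are standard consequences of stationarity, symmetry, and transitivity.

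\begin{fact}\label{morley-fact}
Let $X$ be a Morley set over $A$.
\begin{enumerate}
\item\label{morley-1} The type of any subset of $X$ over $A$ is stationary. In particular, if $C \equiv_A C'$ and both $C$ and $C'$ are independent from $X$ over $A$, then $C \equiv_{AX} C'$.
\item\label{morley-2} If $X'$ is a Morley set over $A$ and $\sigma : X \to X'$ is a bijection with $r_{\sigma(x)} = r_x$ for all $x$, then $\sigma \cup \mathrm{id}_A$ is elementary.
\item\label{morley-3} If $r$ is non-algebraic and based on $A$, and $e$ realizes $r \rest AX$, then $X \cup \{e\}$ is a Morley set over $A$.
\item\label{morley-4} If $Y \subseteq X$, $AY \subseteq D$, and $D \ind_{AY} X$, then $D \cap X = Y$ and $X \setminus Y$ is a Morley set over $D$, with the same types $r_x$.
\end{enumerate}
\end{fact}

Let $I$ be an infinite indiscernible set. Its \emph{average type} $\Av(I)$ is the global type consisting of the formulas satisfied by all but finitely many members of $I$. It is non-algebraic, and each $a \in I$ realizes its restriction to $I \setminus \{a\}$.

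\begin{lem}\label{av-lem}
Let $\kappa \ge \kappa(T)$ be regular, let $I$ be indiscernible, and let $J \subseteq I$ have size at least $\kappa$. There is $I_0 \subseteq J$ with $|I_0| < \kappa$ such that $p := \Av(I)$ is based on $I_0$ and $I \setminus I_0$ is a $\{p\}$-Morley set over $I_0$.
\end{lem}
\begin{proof}
The type $p$ is finitely satisfiable in $J$, so it does not fork over $J$. Hence it does not fork over some $F \subseteq J$ with $|F| < \kappa$. Pick $a \in J \setminus F$. If $E$ is a finite equivalence relation definable over $F$, then by indiscernibility $I \setminus F$ lies in one $E$-class, so $E(x, a) \in p$. Thus $p \rest Fa$ implies a strong type over $F$, and $p$ is based on $I_0 := Fa$. The last assertion holds because each $b \in I$ realizes $p \rest (I \setminus \{b\})$.
\end{proof}

\subsection{Orthogonality, domination, and weight}

\begin{defin} \
\begin{enumerate}
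\item Let $r$ be based on $D$. We say that $\tp(c/D)$ is \emph{orthogonal} to $r$ if $c \ind_E e$ whenever $E \supseteq D$, $c \ind_D E$, and $e$ realizes $r \rest E$.
\item We say that $c$ \emph{dominates $e$ over $D$} if $c \ind_D U$ implies $e \ind_D U$ for every set $U$.
\item The \emph{weight} of a global type $r$ is at least $n$ if there are a set $E$ on which $r$ is based, a realization $a$ of $r \rest E$, and $b_1, \ldots, b_n$ independent over $E$ such that $a \nind_E b_i$ for each $i$.
\end{enumerate}
\end{defin}

In the definition of weight, $E$ may be required to contain any given set. The weight of a strong type is that of its global nonforking extension.

\begin{lem}\label{orth-lem} \
\begin{enumerate}
\item\label{orth-1} If $X$ is a Morley set over $D$ and $\tp(c/D)$ is orthogonal to each $r_x$, then $c \ind_D X$.
\item\label{orth-2} If $r$ is based on $D$ and $\tp(c/D)$ is not orthogonal to $r$, then there are elements $d$ and $e$ such that $c \ind_D d$, $e$ realizes $r \rest Dd$, and $c \nind_{Dd} e$.
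\end{enumerate}
\end{lem}
\begin{proof}
For the first part, use induction on the size of a finite subset of $X$. For the second, let $E$ and $e$ witness non-orthogonality. Then $c \nind_D Ee$, so $c \nind_D de$ for some finite tuple $d$ from $E$. Since $c \ind_D d$, we get $c \nind_{Dd} e$.
\end{proof}

\begin{fact}[V.3 in \cite{shelah}]\label{weight-fact}
If $T$ is superstable, then every global type in finitely many variables has finite weight.
\end{fact}

\section{Families of types with descent}\label{descent-sec}

In this section we isolate the property of the average type that the main argument needs, and we verify it in two cases.

\begin{hypothesis}
$p$ is a non-algebraic global type and $\kappa \ge \kappa(T)$ is regular.
\end{hypothesis}

\begin{defin}\label{descent-def}
Let $\PP$ be a set of non-algebraic global types, all based on $B$. The pair $(B, \PP)$ has \emph{descent} if the following holds. Whenever $D \supseteq B$ and $\tp(c/D)$ is non-orthogonal to some member of $\PP$, there are $r \in \PP$ and elements $d$, $e$ such that:
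\begin{enumerate}
\item $c \ind_D d$.
\item $e$ realizes $r \rest Dd$.
\item $c$ dominates $e$ over $Dd$.
\end{enumerate}
\end{defin}

Descent is preserved by automorphisms of $\sea$ and by enlarging $B$.

The following decomposition is essentially due to Hyttinen \cite{hyttinen}. We include a proof of the form that we use.

\begin{lem}\label{hyttinen-lem}
Assume that $p$ has finite weight $w$. There are a set $E$ on which $p$ is based, a realization $a$ of $p \rest E$, and $b_1, \ldots, b_w$ independent over $E$, such that for each $i$ we have $a \nind_E b_i$ and $\stp(b_i/E)$ has weight one.
\end{lem}
\begin{proof}
Let $E_0$, $a$, and $\bb = b_1 \ldots b_w$ witness that the weight of $p$ is at least $w$. Call $E \supseteq E_0$ \emph{admissible} if $a \ind_{E_0} E$ and the $b_i$ are independent over $E$. By transitivity, $a \nind_E b_i$ for every admissible $E$ and every $i$. The union of a chain of admissible sets is admissible, because a formula that forks over the union forks over each member of the chain. Since $\bb$ has no forking chain of length $\kappa$, there is an admissible $E$ such that $\bb \ind_E E'$ for all admissible $E' \supseteq E$.

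Each $\stp(b_i/E)$ is non-algebraic, so it has weight at least one. Suppose that, say, $\stp(b_1/E)$ has weight at least two. Then there are $E' \supseteq E$ and $u$, $v$ such that $b_1 \ind_E E'$, $u \ind_{E'} v$, and each of $u$, $v$ forks with $b_1$ over $E'$. We may assume that $E'uv \ind_{Eb_1} a\bb$. By transitivity,
$$
E' \ind_E a\bb \qquad \text{and} \qquad E'uvb_1 \ind_E b_2 \ldots b_w.
$$
So $E'$ is admissible and $u, v, b_2, \ldots, b_w$ are independent over $E'$. These $w + 1$ elements cannot all fork with $a$ over $E'$, so we may assume that $a \ind_{E'} u$. Then $a \ind_{E_0} E'u$. By the second displayed relation, the $b_i$ are independent over $E'u$. Thus $E'u$ is admissible. But $b_1 \nind_E E'u$, contradicting the choice of $E$.
\end{proof}

\begin{thm}\label{fw-descent}
Let $p$ be a non-algebraic global type of finite weight and let $\kappa \ge \kappa(T)$ be regular. There is a pair $(B, \PP)$ with descent such that $p \in \PP$, $\PP$ is finite, and $|B| < \kappa$.
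\end{thm}
\begin{proof}
Take $E$, $a$, $\bb$ as in Lemma \ref{hyttinen-lem}. Let $s$ be the global nonforking extension of $\stp(a\bb/E)$, and let $r_i$ be its restriction to the variable of $b_i$. Its restriction to the variable of $a$ is $p$. Choose $B$ with $|B| < \kappa$ such that $s$ is based on $B$, and let $\PP := \{p, r_1, \ldots, r_w\}$. By invariance of forking under parallelism, if $F \supseteq B$ and $a'\bb'$ realizes $s \rest F$, then the $b_i'$ are independent over $F$ and each forks with $a'$ over $F$.

Let $D \supseteq B$, and assume that $\tp(c/D)$ is non-orthogonal to a member of $\PP$.

\underline{Claim}: $\tp(c/D)$ is non-orthogonal to some $r_i$.

\underline{Proof of Claim}: Otherwise it is non-orthogonal to $p$. Choose $F \supseteq D$ with $c \ind_D F$ and a realization $a'$ of $p \rest F$ with $c \nind_F a'$. Extend $a'$ to a realization $a'\bb'$ of $s \rest F$. By Lemma \ref{orth-lem}(\ref{orth-1}), $c \ind_F \bb'$. So $c, b_1', \ldots, b_w'$ are independent over $F$ and all fork with $a'$. This is impossible, as $p$ has weight $w$. $\dagger_{\text{Claim}}$

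By Lemma \ref{orth-lem}(\ref{orth-2}), there are $d$ and $e$ such that $c \ind_D d$, $e$ realizes $r_i \rest Dd$, and $e \nind_{Dd} c$. If $c \ind_{Dd} U$, then $e \ind_{Dd} U$ because $r_i$ has weight one. Thus $c$ dominates $e$ over $Dd$.
\end{proof}

Recall that $T$ is \emph{one-based} if $A \ind_{\acl(A) \cap \acl(C)} C$ for all $A, C \subseteq \sea^{\eq}$, with algebraic closure computed in $\sea^{\eq}$.

\begin{thm}\label{ob-descent}
Assume that $T = T^{\eq}$ is one-based, and let $p$ be a non-algebraic global type. There is a pair $(B, \PP)$ with descent such that $p \in \PP$ and $|B| \le |T|$.
\end{thm}
\begin{proof}
Let $B$ be an algebraically closed set of size at most $|T|$ on which $p$ is based. Let $\PP$ consist of all non-algebraic global types that do not fork over $B$. They are all based on $B$.

Suppose that $D \supseteq B$ and $\tp(c/D)$ is non-orthogonal to $s \in \PP$. Choose $d$ and $x$ such that $c \ind_D d$, $x$ realizes $s \rest Dd$, and $x \nind_{Dd} c$. Since $T$ is one-based, there is $e \in \acl(x) \cap \acl(Ddc)$ outside $\acl(Dd)$. From $x \ind_B Dd$ we get $e \ind_B Dd$. So $e$ realizes $r \rest Dd$ for some $r \in \PP$. Finally, $c$ dominates $e$ over $Dd$ because $e \in \acl(Ddc)$.
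\end{proof}

\section{Saturated models over Morley sets}\label{uniq-sec}

We now study the position of a Morley set inside a saturated model.

\begin{hypothesis}\label{uniq-hyp} \
\begin{enumerate}
\item $M$ is saturated, $\lambda := |M| \ge \kappa(T)$, and $\kappa := \cf \lambda$. A set is \emph{small} if it has size less than $\lambda$.
\item $A \subseteq M$ is small and $X \subseteq M$ is a Morley set over $A$.
\end{enumerate}
\end{hypothesis}

By Lemma \ref{cf-lem}, $\kappa \ge \kappa(T)$.

\begin{remark}\label{size-rmk}
A union of fewer than $\lambda$ sets, each of size less than $\kappa$, is small. This follows from regularity if $\lambda = \kappa$, and from $\kappa < \lambda$ otherwise.
\end{remark}

\begin{defin}
A set $D$ is \emph{good} if it is small, $A \subseteq D \subseteq M$, and
$$
\tp(D / A(D \cap X)) \vdash \tp(D/AX).
$$
\end{defin}

The set $A$ itself is good.

\begin{lem}\label{good-lem}
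Let $D$ be good.
\begin{enumerate}
\item\label{good-1} $X \setminus D$ is a Morley set over $D$.
\item\label{good-2} $DY$ is good for every small $Y \subseteq X$.
\item\label{good-3} If $c \in M$ and every realization of $\tp(c/D)$ is independent from $X$ over $D$, then $Dc$ is good.
\item\label{good-4} If $D' \supseteq D$ is good, then $\tp(D' / D(D' \cap X)) \vdash \tp(D'/DX)$.
\end{enumerate}
Moreover, a small union of an increasing chain of good sets is good.
\end{lem}
\begin{proof}
Let $Y_0 := D \cap X$. The type of $D$ over $AY_0$ has a unique extension to $AX$, which must be a nonforking one. So (\ref{good-1}) follows from Fact \ref{morley-fact}(\ref{morley-4}). Parts (\ref{good-2}) and (\ref{good-4}), and the statement about chains, are immediate from the definition.

For (\ref{good-3}), assume that $D'c' \equiv_{AY_0} Dc$. As $D$ is good, some automorphism $g$ of $\sea$ fixes $AX$ and sends $D'$ to $D$. Then $g(c') \equiv_D c$, so both $g(c')$ and $c$ are independent from $X$ over $D$. By (\ref{good-1}) and Fact \ref{morley-fact}(\ref{morley-1}), $g(c') \equiv_{DX} c$. Hence $D'c' \equiv_{AX} Dc$.
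\end{proof}

The next lemma copies an arbitrary parameter into a good set, without disturbing its relation to a given element.

\begin{lem}\label{copy-lem}
Let $D$ be good, let $c \in M$, and let $d \in \sea$. Assume that $c \ind_D X$ and $c \ind_D d$. There are a good $D' \supseteq D$ with $|D' \setminus D| < \kappa$ and $d' \in D'$ such that $d' \equiv_{Dc} d$.
\end{lem}
\begin{proof}
Apply Lemma \ref{max-lem} to $\tp(d/D)$ to get $Y$ and $q \in S(DY)$. Let $d_1$ realize $q$. Since $d_1 \equiv_D d$, there is $Y'$ with $dY' \equiv_D d_1 Y$, and we may choose it so that $Y' \ind_{Dd} c$. By transitivity, $Y' \ind_D c$. Also $Y \ind_D c$, and $\tp(Y/D)$ is stationary by Lemma \ref{good-lem}(\ref{good-1}). So $Y' \equiv_{Dc} Y$.

Let $h$ be an automorphism of $\sea$ that fixes $Dc$ and sends $Y'$ to $Y$. Then $h(d)$ realizes $q$ and $h(d) \equiv_{Dc} d$. By saturation, some $d' \in M$ realizes $\tp(h(d)/DYc)$. The set $D' := DYd'$ is good by Lemma \ref{good-lem}(\ref{good-2}),(\ref{good-3}).
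\end{proof}

We say that $X$ is a \emph{maximal} $\PP$-Morley set in $M$ if no proper superset of $X$ in $M$ is a $\PP$-Morley set over $A$. By Fact \ref{morley-fact}(\ref{morley-3}), no element of $M$ then realizes $r \rest AX$ for $r \in \PP$.

\begin{lem}\label{key-lem}
Assume that $(A, \PP)$ has descent and $X$ is a maximal $\PP$-Morley set in $M$. For every good $D$ and every $c \in M$, there is a good $D' \supseteq Dc$ with $|D' \setminus D| < \kappa$.
\end{lem}
\begin{proof}
Let $\mathcal{D}$ be the family of good sets $D_1 \supseteq D$ with $|D_1 \setminus D| < \kappa$. It is closed under unions of increasing chains of length less than $\kappa$. Since $c$ has no forking chain of length $\kappa$, there is $D_1 \in \mathcal{D}$ such that $c \ind_{D_1} D_2$ for all $D_2 \in \mathcal{D}$ containing $D_1$. The family $\mathcal{D}$ is also closed under adding finite subsets of $X$. So by finite character:
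\begin{equation}\label{max-eq}
c \ind_{D_1} D_2 X \quad \text{whenever } D_1 \subseteq D_2 \in \mathcal{D}.
\end{equation}

\underline{Claim}: $\tp(c/D_1)$ is orthogonal to every member of $\PP$.

\underline{Proof of Claim}: Suppose not. By descent, there are $r \in \PP$, $d$, and $e$ such that $c \ind_{D_1} d$, $e$ realizes $r \rest D_1 d$, and $c$ dominates $e$ over $D_1 d$. By (\ref{max-eq}), $c \ind_{D_1} X$. So Lemma \ref{copy-lem} gives $D_2 \in \mathcal{D}$ containing $D_1$ and $d' \in D_2$ with $d' \equiv_{D_1 c} d$. By saturation, there is $e' \in M$ with $d'e' \equiv_{D_1 c} de$.

By (\ref{max-eq}) again, $c \ind_{D_1 d'} X$. Since $c$ dominates $e'$ over $D_1 d'$, we get $e' \ind_{D_1 d'} X$. As $e'$ realizes $r \rest D_1 d'$, it realizes $r \rest AX$. This contradicts the maximality of $X$. $\dagger_{\text{Claim}}$

The set $X \setminus D_1$ is a $\PP$-Morley set over $D_1$. By the claim and Lemma \ref{orth-lem}(\ref{orth-1}), every realization of $\tp(c/D_1)$ is independent from $X$ over $D_1$. By Lemma \ref{good-lem}(\ref{good-3}), $D' := D_1 c$ is good.
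\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{uniq-thm}
Let $T$ be stable, and let $M$, $M'$ be saturated models of cardinality $\lambda \ge \kappa(T)$. Let $A \subseteq M \cap M'$ have size less than $\lambda$, and assume that $(A, \PP)$ has descent. Let $X$ and $X'$ be maximal $\PP$-Morley sets over $A$ in $M$ and $M'$ respectively.

Then every bijection $\sigma : X \to X'$ with $r_{\sigma(x)} = r_x$ for all $x \in X$ extends to an isomorphism from $M$ onto $M'$ that fixes $A$.
\end{thm}
\begin{proof}
Goodness in $M'$ refers to $X'$. Let $\mathcal{F}$ be the family of elementary maps $f : DX \to D'X'$ extending $\sigma \cup \mathrm{id}_A$, where $D$ is good in $M$ and $D' = f[D] \subseteq M'$. Such a $D'$ is good in $M'$, because $f$ is elementary, fixes $A$, and maps $X$ onto $X'$. By Fact \ref{morley-fact}(\ref{morley-2}), $\sigma \cup \mathrm{id}_A \in \mathcal{F}$, with $D = A$.

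Let $f \in \mathcal{F}$ and $D$ be as above, and let $c \in M$. By Lemma \ref{key-lem}, there is a good $D_1 \supseteq Dc$ with $|D_1 \setminus D| < \kappa$. Let $Y := D_1 \cap X$. Since $M'$ is saturated, $f \rest DY$ extends to an elementary map $g : D_1 \to M'$. By Lemma \ref{good-lem}(\ref{good-4}), $\tp(D_1/DY) \vdash \tp(D_1/DX)$, so $f \cup g$ is elementary. It belongs to $\mathcal{F}$ and has $c$ in its domain. Symmetrically, we can put any element of $M'$ into the range, again adding fewer than $\kappa$ elements to $D$.

Now go back and forth for $\lambda$ steps, taking unions at limits. By Remark \ref{size-rmk}, the sets $D$ stay small at all stages before $\lambda$. So they are good at limit stages, and the construction can continue. The union of the maps is the desired isomorphism.
\end{proof}

\section{Extending permutations}

To apply Theorem \ref{uniq-thm} to a permutation of $I$, we need a base $A$ that involves only fixed points of the permutation. We first arrange that there are many fixed points.

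\begin{lem}\label{perm-lem}
Let $I$ be a set of infinite cardinality $\lambda$. Every permutation of $I$ is a product of two permutations, each with $\lambda$ fixed points.
\end{lem}
\begin{proof}
Let $\sigma$ be a permutation of $I$. By a recursion of length $\lambda$, choose $U, V, W \subseteq I$ of size $\lambda$ such that $U \cup \sigma[U]$, $V$, and $W$ are pairwise disjoint. Both $U$ and $\sigma[U]$ have complement of size $\lambda$ in $U \cup \sigma[U] \cup V$. So $\sigma \rest U$ extends to a permutation of that set. Extend it by the identity to a permutation $\tau$ of $I$. Then $\tau$ fixes $W$ pointwise and $\tau^{-1}\sigma$ fixes $U$ pointwise.
\end{proof}

\begin{lem}\label{base-lem}
Let $M$ be saturated of cardinality $\lambda \ge \kappa(T)$. Let $I \subseteq M$ be indiscernible, and let $J \subseteq I$ have size $\lambda$. Assume that $(B, \PP)$ has descent, $p := \Av(I) \in \PP$, and $|B| < \lambda$.

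There are $A \subseteq M$ with $|A| < \lambda$ and a conjugate $\PP'$ of $\PP$ such that:
\begin{enumerate}
\item $(A, \PP')$ has descent and $p \in \PP'$.
\item $A \cap I \subseteq J$.
\item $I \setminus A$ is a $\{p\}$-Morley set over $A$.
\item\label{base-4} $\tp(A / A \cap I) \vdash \tp(A/I)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa := \cf \lambda$, and take $I_0 \subseteq J$ as in Lemma \ref{av-lem}. In this proof, goodness refers to the Morley set $X := I \setminus I_0$ over $I_0$. Enumerate $B$ as $\seq{b_i : i < \mu}$ with $\mu < \lambda$. We build an increasing continuous chain $\seq{D_i : i \le \mu}$ of good sets, starting with $D_0 := I_0$, and elements $b_i' \in D_{i+1}$ such that:
\begin{enumerate}
\item[(a)] $b'_{\le i} \equiv_{I_0} b_{\le i}$.
\item[(b)] $D_i \cap I \subseteq J$.
\item[(c)] $|D_{i+1} \setminus D_i| < \kappa$.
\end{enumerate}

Limit steps are handled by Remark \ref{size-rmk}. Given $D_i$, pick $d$ with $b'_{<i} d \equiv_{I_0} b_{\le i}$. Apply Lemma \ref{max-lem} to $\tp(d/D_i)$ to get $Y \subseteq X \setminus D_i$ and $q \in S(D_i Y)$. Every permutation of $X \setminus D_i$ is elementary over $D_i$, and $|J \setminus D_i| = \lambda$. So after moving $Y$ and $q$ by such a permutation, we may assume that $Y \subseteq J$. Let $b_i' \in M$ realize $q$, and let $D_{i+1} := D_i Y b_i'$. This set is good by Lemma \ref{good-lem}. Since $b_i' \ind_{D_i Y} X$, the element $b_i'$ is not in $X \setminus D_i Y$, so (b) is preserved.

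Let $A := D_\mu$. Let $g$ be an automorphism of $\sea$ that fixes $I_0$ and sends each $b_i$ to $b_i'$, and let $\PP' := g[\PP]$. Then $g(p) = p$ and $g[B] \subseteq A$, which gives the first conclusion. The second is (b). The last two hold because $A$ is good.
\end{proof}

\begin{thm}\label{main-thm}
Let $T$ be stable, let $M$ be a saturated model of $T$, and let $I \subseteq M$ be an infinite indiscernible set. Assume one of the following:
\begin{enumerate}
\item $|M| \ge \kappa(T)$ and $\Av(I)$ has finite weight.
\item $|M| > |T|$ and $T$ is one-based.
\end{enumerate}
Then every permutation of $I$ extends to an automorphism of $M$.
\end{thm}
\begin{proof}
Let $\lambda := |M|$ and $p := \Av(I)$. In the second case, replace $T$ and $M$ by $T^{\eq}$ and $M^{\eq}$, and note that $\lambda \ge |T|^+ \ge \kappa(T)$. By Theorem \ref{fw-descent} (with $\kappa := \cf \lambda$) or Theorem \ref{ob-descent}, there is a pair $(B, \PP)$ with descent such that $p \in \PP$ and $|B| < \lambda$.

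Let $\sigma$ be a permutation of $I$. If $|I| < \lambda$, then $\sigma$ extends by the homogeneity of $M$. So assume that $|I| = \lambda$. By Lemma \ref{perm-lem}, we may also assume that the set $J$ of fixed points of $\sigma$ has size $\lambda$. Take $A$ and $\PP'$ as in Lemma \ref{base-lem}. Then $\sigma$ fixes $A \cap I$ pointwise, so it permutes $I \setminus A$.

By Zorn's lemma, extend $I \setminus A$ to a maximal $\PP'$-Morley set $X$ over $A$ in $M$. Let $\sigma'$ be the permutation of $X$ that agrees with $\sigma$ on $I \setminus A$ and is the identity elsewhere. It preserves the types $r_x$. By Theorem \ref{uniq-thm}, it extends to an automorphism of $M$ fixing $A$. This automorphism extends $\sigma$.
\end{proof}

This gives the answer to Question \ref{baldwin-q}:

\begin{cor}\label{ss-cor}
Let $M$ be a saturated model of a superstable theory and let $I \subseteq M$ be an indiscernible set. Every permutation of $I$ extends to an automorphism of $M$.
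\end{cor}
\begin{proof}
If $I$ is finite, use homogeneity. Otherwise $\Av(I)$ has finite weight by Fact \ref{weight-fact}, and $\kappa(T) = \aleph_0 \le |M|$. Apply Theorem \ref{main-thm}.
\end{proof}

\section{Arbitrary stable theories}\label{stable-sec}

No assumption on weight is needed if $I$ is far from being maximal. For models of size at least $\kappa(T)$, the next result replaces the conditions on the pair in \cite{bb} by a condition on $I$ alone.

\begin{thm}\label{room-thm}
Let $T$ be stable and let $M$ be saturated of cardinality $\lambda \ge \kappa(T)$. Let $I \subseteq I^+ \subseteq M$, where $I^+$ is indiscernible and $|I^+ \setminus I| = \lambda$. Then every permutation $\sigma$ of $I$ extends to an automorphism of $M$.
\end{thm}
\begin{proof}
Let $\kappa := \cf \lambda$, $p := \Av(I^+)$, and $Z := I^+ \setminus I$. By Lemma \ref{av-lem}, there is $A \subseteq Z$ with $|A| < \kappa$ such that $X := I^+ \setminus A$ is a $\{p\}$-Morley set over $A$. Call $D$ \emph{free} if $A \subseteq D \subseteq M$, $|D| < \lambda$, and $I \setminus D$ is a $\{p\}$-Morley set over $D$. Consider the elementary maps $f : DI \to D'I$ that extend $\sigma \cup \mathrm{id}_A$, where $D$ and $D' = f[D]$ are free.

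Freeness is preserved by unions of chains of size less than $\lambda$. So as in the proof of Theorem \ref{uniq-thm}, it is enough to put a given $c \in M$ into the domain of such an $f$, adding fewer than $\kappa$ elements to $D$. After adding fewer than $\kappa$ members of $I$ to $D$, we may assume that $c \ind_D I$. By Fact \ref{morley-fact}(\ref{morley-1}),(\ref{morley-4}), it now suffices to find $c' \in M$ realizing $f(\tp(c/D))$ with $c' \ind_{D'} I$.

By Fact \ref{lc-fact} and Remark \ref{size-rmk}, there is $Y_0 \subseteq X$ of size less than $\lambda$ with $D' \ind_{AY_0} X$. Let $E := D'Y_0$, so that $X \setminus E$ is a $\{p\}$-Morley set over $E$. Apply Lemma \ref{max-lem} to a nonforking extension of $f(\tp(c/D))$ to $E$, obtaining $Y \subseteq X \setminus E$ and $q \in S(EY)$. After permuting $X \setminus E$, we may assume that $Y \subseteq Z$. Let $c' \in M$ realize $q$. Then $c' \ind_{EY} I$ and $Y \ind_E I$, so $c' \ind_E I$. Together with $c' \ind_{D'} E$, this gives $c' \ind_{D'} I$.
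\end{proof}

To see that Corollary \ref{ss-cor} does not extend to all stable theories, we use Herwig's variant of the Hrushovski construction.

\begin{fact}[\cite{herwig}]\label{herwig-fact}
There is a countable stable theory with only countably many types over $\emptyset$ in which the following exist: a stationary type $q \in S(\emptyset)$, an independent set $\{b_n : n < \omega\}$ of realizations of $q$, and an element $c$ with $c \nind b_n$ for all $n$.
\end{fact}

\begin{thm}\label{counter-thm}
There are a countable stable theory, a countable saturated model $M$ of it, and an indiscernible set $I \subseteq M$ with a permutation that does not extend to an automorphism of $M$.
\end{thm}
\begin{proof}
Work in the theory of Fact \ref{herwig-fact}. Choose realizations $b_n'$ of $q$, for $n < \omega$, that are independent of each other and of $c\{b_n : n < \omega\}$. Since $q$ is stationary, $I := \{b_n, b_n' : n < \omega\}$ is indiscernible. The theory has a countable saturated model $M$, and by universality we may assume that $Ic \subseteq M$.

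For $m \in M$, let $N(m) := \{b \in I : m \nind b\}$. An automorphism $f$ of $M$ that permutes $I$ satisfies $f[N(m)] = N(f(m))$. The set $N(c)$ is infinite and coinfinite in $I$, so it has $2^{\aleph_0}$ images under permutations of $I$. Only countably many of these have the form $N(m)$.
\end{proof}

\section{Applications}\label{app-sec}

The proof of Theorem \ref{main-thm} also shows that a saturated model is determined over $I$ by finitely many cardinals.

\begin{cor}
Let $T$ be stable and let $\lambda = \aleph_\alpha \ge \kappa(T)$. Let $I$ be an indiscernible set of size $\lambda$ whose average type has finite weight. Up to isomorphism over $I$, at most $|\alpha| + \aleph_0$ saturated models of cardinality $\lambda$ contain $I$.
\end{cor}
\begin{proof}
Fix one such model, if there is any. Apply Theorem \ref{fw-descent} and Lemma \ref{base-lem} to it to get $(A, \PP')$ with $\PP'$ finite. Let $M$ be any such model. It realizes $\tp(A / A \cap I)$. So by Lemma \ref{base-lem}(\ref{base-4}), we may assume that $A \subseteq M$, after moving $M$ by an automorphism of $\sea$ that fixes $I$.

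Extend $I \setminus A$ to a maximal $\PP'$-Morley set $X$ in $M$. For $r \in \PP'$, let $\delta_r \le \lambda$ be the number of $x \in X \setminus I$ with $r_x = r$. By Theorem \ref{uniq-thm}, two models that give the same sequence $\seq{\delta_r : r \in \PP'}$ are isomorphic over $I$. There are at most $|\alpha| + \aleph_0$ such sequences.
\end{proof}

Our last application concerns models that need not be saturated.

\begin{cor}
Let $T$ be stable, let $M \models T$, and let $I \subseteq M$ be an infinite indiscernible set. If $\Av(I)$ has finite weight or $T$ is one-based, then $I$ remains an indiscernible set in the expansion $(M, I)$ of $M$ by a predicate for $I$.
\end{cor}
\begin{proof}
Let $\lambda := (2^{|T| + |M|})^+$. Then $\lambda$ is regular and $\lambda^{|T|} = \lambda$, so $T$ is stable in $\lambda$. Build an elementary chain of length $\lambda$ of extensions of $(M, I)$, all of size $\lambda$, in which each successor realizes every type of the original language over its predecessor. Let $(M^*, I^*)$ be the union. Then $M^*$ is a saturated model of $T$, and $I^*$ is indiscernible in $M^*$ with $\Av(I^*) = \Av(I)$. By Theorem \ref{main-thm}, every permutation of $I^*$ extends to an automorphism of $(M^*, I^*)$. So $I^*$ is an indiscernible set in $(M^*, I^*)$, and hence $I$ is one in $(M, I)$.
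\end{proof}

\begin{thebibliography}{BBS05}

\bibitem[BB00]{bb} John T. Baldwin and Michael Benedikt, \emph{Stability theory, permutations of indiscernibles, and embedded finite models}, Transactions of the American Mathematical Society \textbf{352} (2000), 4937--4969.

\bibitem[BBS05]{bbs} Bektur Baizhanov, John T. Baldwin, and Saharon Shelah, \emph{Subsets of superstable structures are weakly benign}, The Journal of Symbolic Logic \textbf{70} (2005), 142--150.

\bibitem[CZ01]{cz} Enrique Casanovas and Martin Ziegler, \emph{Stable theories with a new predicate}, The Journal of Symbolic Logic \textbf{66} (2001), 1127--1140.

\bibitem[Her95]{herwig} Bernhard Herwig, \emph{Weight $\omega$ in stable theories with few types}, The Journal of Symbolic Logic \textbf{60} (1995), 353--373.

\bibitem[Hyt95]{hyttinen} Tapani Hyttinen, \emph{Remarks on structure theorems for $\omega_1$-saturated models}, Notre Dame Journal of Formal Logic \textbf{36} (1995), 269--278.

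\bibitem[Neo12]{neo} \emph{Problems}, workshop on Neostability Theory (12w5045), Banff International Research Station, 29 January--3 February 2012. \url{https://stats.birs.ca/workshops/2012/12w5045/files/questions.pdf}

\bibitem[Pil96]{pillay} Anand Pillay, \emph{Geometric stability theory}, Oxford Logic Guides, vol.~32, Oxford University Press, 1996.

\bibitem[She90]{shelah} Saharon Shelah, \emph{Classification theory and the number of nonisomorphic models}, 2nd ed., Studies in Logic and the Foundations of Mathematics, vol.~92, North-Holland, 1990.

\bibitem[Vas18]{vasey} Sebastien Vasey, \emph{Toward a stability theory of tame abstract elementary classes}, Journal of Mathematical Logic \textbf{18} (2018), 1850009.

\end{thebibliography}

\end{document}
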